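# Moduli of stable bundles on a curve: an integral motivic formula in every rank, and positivity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $C$ be a smooth projective geometrically connected curve of genus $g\ge2$ over a field $k$, with a rational point. Let $J$ be its Jacobian and $C^{(i)}$ its symmetric powers. For a line bundle $\Lambda$ of degree $d$ coprime to $n$, let $N(n,\Lambda)$ be the moduli space of stable bundles of rank $n$ and determinant $\Lambda$.

Put $\mathcal R=\mathbb Z[L,S_1,\dots,S_{g-1},\mathsf J]$ and $S_0=1$. For $\Phi\in\mathcal R$, let $\Phi(C)\in K_0(\mathrm{Var}_k)$ be its value at $L=[\mathbb A^1]$, $S_i=[C^{(i)}]$, $\mathsf J=[J]$. The motivic zeta function of $C$ is represented by
$$Z(t)=\sum_{i\le g-1}S_it^i+\sum_{i\le g-2}S_iL^{g-1-i}t^{2g-2-i}+\frac{\mathsf J\,t^g}{(1-t)(1-Lt)}.$$
Define an element of $\mathcal R\otimes_{\mathbb Z[L]}\mathbb Q(L)$ by
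$$\Phi_{n,d}=\sum_{n_1+\dots+n_\ell=n}\Big(\frac{-\mathsf J}{1-L}\Big)^{\ell-1}L^{(g-1)\sum_{i<i'}n_in_{i'}}\prod_{i=1}^{\ell}\prod_{m=1}^{n_i-1}Z(L^m)\prod_{i=1}^{\ell-1}\frac{L^{(n_i+n_{i+1})\theta_i}}{1-L^{n_i+n_{i+1}}}.\tag{1}$$
The sum is over compositions of $n$, and $\theta_i$ is the fractional part of $(n_1+\dots+n_i)d/n$. Reversing compositions shows that $\Phi_{n,d}=\Phi_{n,-d}$.

### Previous results

* The main theorem of del Baño [1] computes the class of $N(2,\Lambda)$ in the Grothendieck ring of absolute Hodge motives.
* He later treated every rank [2, Thm. 4.11]. The moduli space with varying determinant has class $[J]\Phi_{n,d}(C)$ in the $L$-adic completion of the Grothendieck ring of effective rational Chow motives. Behrend–Dhillon [3], with Zagier's inversion formula [4], give the analogue in a completion of $K_0(\mathrm{Var})[L^{-1}]$. Inverting $L$ loses information, since $L$ is a zero divisor [5].
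* In $K_0(\mathrm{Var})$ itself, Belmans–Galkin–Mukhopadhyay [6, Thm. C] proved the rank two formula up to an error term $T$ with $(1+L)T=0$. They expected that $T=0$.
* Gómez and Lee [7, Conj. 1.8] conjectured that the motive of $N(n,\Lambda)$ is a direct sum of Tate twists of motives of products of symmetric powers of $C$ and copies of $J$. Positive formulas were found by Lee [8] for $n=2$ and by Gómez–Lee for $n=3$. Fu, Hoskins and Pepin Lehalleur [9, 10] lifted them to isomorphisms of rational Chow motives. They identify the signs in (1) as the obstacle in higher rank. I know of no proof for any $n\ge4$.

### New results

**Theorem A.** For all coprime $n,d$, the element $\Phi_{n,d}$ lies in $\mathcal R$. Over any field $k$,
$$[N(n,\Lambda)]=\Phi_{n,d}(C)\qquad\text{in }K_0(\mathrm{Var}_k),$$
with no localisation or completion.

For $n=2$ this says
$$[N(2,\Lambda)]=L^{g-1}[C^{(g-1)}]+\sum_{i=0}^{g-2}(L^i+L^{3g-3-2i})[C^{(i)}],$$
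so the error term of [6] vanishes.

Let $\mathrm{Fl}_n$ be the variety of complete flags in $k^n$. Its class is a polynomial in $L$.

**Theorem B.** For every genus $g\ge2$, the following polynomials have nonnegative coefficients.

1. $\Phi_{n,d}$, for $n\le5$ and every $d$ coprime to $n$.
2. $[\mathrm{Fl}_n]^{2n-2}\,\Phi_{n,d}$, and hence also $\Phi_{n,d}|_{L=1}$, for every $n$ and $d\equiv\pm1\pmod n$.
3. The part of $\Phi_{n,d}$ of degree at most one in $\mathsf J$, for all coprime $n,d$.

The main tool for Theorem B is a subtraction-free recursion for $\Phi_{n,1}$ in every rank (Theorem D in §3).

**Corollary C.** Let $\operatorname{char}k=0$. The Gómez–Lee conjecture holds for rational Chow motives in ranks 4 and 5. In every rank, for $d\equiv\pm1\pmod n$, the motive of $N(n,\Lambda)\times\mathrm{Fl}_n^{2n-2}$ has a decomposition of the conjectured form. These decompositions also hold with integer coefficients after adding the same Chow motive to both sides.

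I do not prove the conjecture without the flag factors for $n\ge6$. The integral statement is a stable isomorphism only.

## 2. Proof of Theorem A

We use wall-crossing for pairs, following Thaddeus [11], in the formulation of Mozgovoy–Reineke [12]. Their argument takes place in the Grothendieck ring of stacks. To avoid denominators, we replace the stacks on each wall by spaces of framed bundles, analogous to the smooth models of Engel–Reineke [13].

### 2.1 Universal classes

In this section $K$ is an arbitrary field and $C$ is a curve over $K$ as above, with rational point $o$. Algebraic spaces are quasi-separated and of finite type. They can be stratified by schemes, so they have classes in $K_0(\mathrm{Var}_K)$.

A class attached to $C$ and some sheaves on it is **universal** if it equals $\Phi(C)$ for a polynomial $\Phi\in\mathcal R$ depending only on the numerical data (genus, ranks, degrees and slopes). In particular $\Phi$ is independent of $K$, of $C$, and of the sheaves.

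**Lemma 1.** Let $X\to Y$ be a morphism of algebraic spaces and let $\Phi\in\mathcal R$. Suppose that $[X_y]=\Phi(C_{K'})$ for every field extension $K'/K$ and every $y\in Y(K')$. Then $[X]=\Phi(C)[Y]$. In particular, a morphism that is bijective on $K'$-points for all $K'$ preserves classes.

*Proof.* We may assume $Y$ is an integral scheme. The identity over its generic point uses finitely many isomorphisms and scissor relations. These spread out over a dense open subset, and Noetherian induction finishes the proof. For the last statement, each reduced fibre is a rational point. ∎

Stratifying $\operatorname{Pic}^m(C)\cong J$ by $h^0$ and applying Riemann–Roch gives the standard identity
$$[C^{(m)}]=L^{m-g+1}[C^{(2g-2-m)}]+[\mathbb P^{m-g}][J]\qquad(m\ge g),$$
where negative symmetric powers are empty. Thus every $[C^{(m)}]$ is universal.

### 2.2 Framed bundles

Fix $\nu\in\mathbb Q$. Let $\mathcal S_\nu$ be the abelian category of semistable bundles of slope $\nu$. For a coherent sheaf $G$, write $G>\nu$ if all its Harder–Narasimhan slopes exceed $\nu$, and similarly for the other inequalities. Torsion has slope $+\infty$, and the zero sheaf satisfies every inequality. These conditions are unaffected by field extension.

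A **$\nu$-frame** is an object $W=V\oplus G[-1]$ of $D^b(C)$, where $V$ is a bundle with $V<\nu-(2g-2)$ and $G$ is a coherent sheaf with $G>\nu$.

For $B\in\mathcal S_\nu$ we have $\operatorname{Hom}(G,B)=0$, and $\operatorname{Ext}^1(V,B)=0$ by Serre duality. Hence $\operatorname{Ext}^i(W,B)=0$ for $i\neq0$. The functor $T_W=\operatorname{Hom}(W,-)$ is therefore exact on $\mathcal S_\nu$. The spaces $T_W(B)$ have dimension $\chi(W,B)$ and form vector bundles in families.

By exactness, each $t\in T_W(B)$ lies in $T_W(B_0)$ for a unique smallest subobject $B_0\subset B$ in $\mathcal S_\nu$. We say that $t$ **generates** $B_0$. Thus $t$ generates $B$ exactly when no nonzero morphism $\varphi:B\to B_1$ in $\mathcal S_\nu$ satisfies $\varphi t=0$.

The sheaf $G_t=\mathcal H^0(\operatorname{Cone}t)$ is an extension of $G$ by a quotient of $B$, so $G_t\ge\nu$. Also $\operatorname{Hom}(G_t,B_1)=\{\varphi:\varphi t=0\}$. Therefore
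$$t\text{ generates }B\iff G_t>\nu.\tag{2}$$
So generation is unaffected by field extension. It is an open condition, by properness of the relative Quot scheme. A generating pair $(B,t)$ has trivial automorphism group scheme, since $\varphi t=0$ forces $\varphi=0$.

Generating pairs with $\operatorname{rk}B=r$ thus form an algebraic space $H_W(r)$. Write $H_W(r,\Lambda)$ for the fibre of the determinant map over $\Lambda$. Write $W\sim W_1$ if $[H_W(r,\Lambda)]=[H_{W_1}(r,\Lambda)]$ for all $r$ and $\Lambda$, over all field extensions.

**Lemma 2.** Let $W''\to W\to W'\to W''[1]$ be a distinguished triangle of $\nu$-frames.

(i) $W\sim W'\oplus W''$.

(ii) Suppose that in each positive rank $i<r$ the fixed-determinant classes for $W'$ and $W''$ are universal, given by $\Phi'_i$ and $\Phi''_i$. Then
$$[H_W(r,\Lambda)]=[H_{W'}(r,\Lambda)]+L^{e_0}[H_{W''}(r,\Lambda)]+[J]\sum_{0<i<r}L^{e_i}\,\Phi'_i(C)\,\Phi''_{r-i}(C),\tag{3}$$
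where the integers $e_i\ge0$ depend only on numerical data.

*Proof.* The triangle gives an exact sequence $0\to T'\to T\to T''\to0$ of exact functors.

Let $(B,t)$ be a generating pair. The image $t''\in T''(B)$ generates a subobject $B''$. Put $B'=B/B''$. The image $t'$ of $t$ in $T(B')$ lies in $T'(B')$ and generates $B'$.

Conversely, suppose that $(B''\subset B,t)$ induces generating elements $t''\in T''(B'')$ and $t'\in T'(B')$. A morphism killing $t$ vanishes on $B''$, then on $B'$. So $t$ generates $B$.

Let $Y_i$ be the space of such triples with $\operatorname{rk}B'=i$. We have shown that $\coprod_iY_i\to H_W(r)$ is bijective on field-valued points.

Consider a fibre of $Y_i\to H_{W'}(i)\times H_{W''}(r-i)$. It classifies an extension $B$ of $B'$ by $B''$, together with $t\in T(B)$ inducing the given $t'$ and $t''$. For a fixed extension, exactness shows that these $t$ form a torsor under $T'(B'')$. The automorphism group $\operatorname{Hom}(B',B'')$ of the extension acts by translations, through the injective map $\varphi\mapsto\varphi t'$.

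Choose a complement $U$ to the image of this map. Also choose a section of the torsor over the affine space $\operatorname{Ext}^1(B',B'')$. We obtain a morphism from $\operatorname{Ext}^1(B',B'')\times U$ to the fibre which is bijective on field-valued points. The fibre therefore has class $L^{e_i}$, where
$$e_i=\chi(W',B'')-\chi(B',B'')=\chi(W',B'')+(g-1)i(r-i).$$
In particular $e_r=0$. By Lemma 1,
$$[H_W(r,\Lambda)]=\sum_{i=0}^rL^{e_i}\big[\{\det B'\otimes\det B''=\Lambda\}\subset H_{W'}(i)\times H_{W''}(r-i)\big].$$
The right side depends only on $W'$ and $W''$, which proves (i). For (ii), map each term with $0<i<r$ to the Picard variety by $\det B'$ and apply Lemma 1. Terms with $i\nu\notin\mathbb Z$ are zero. ∎

**Lemma 3.** Suppose that $[H_M(r,\Lambda)]$ is universal for $1\le r\le n$ and all line bundles $M$ that are $\nu$-frames. Then $[H_{G[-1]}(r,\Lambda)]$ is universal for $1\le r\le n$ and all $G>\nu$.

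*Proof.* Fix an integer $m\ge2g-1-\nu$. Then $M=\mathcal O(-mo)$ is a frame, and $G\otimes M^{-1}$ is globally generated. With $a=\operatorname{rk}G$, choose an exact sequence
$$0\to M^{\oplus a}\to G\to Q\to0$$
with $Q$ torsion. Let $D$ be the effective divisor for which $Q$ and $\mathcal O_D$ have the same composition factors. Its degree is $\deg G+am$.

A triangle stays distinguished if the same frame is added to two consecutive terms. Apply Lemma 2(i) to the sequence above, to composition series of $Q$ and $\mathcal O_D$, and to $0\to M(-D)\to M\to\mathcal O_D\to0$. This gives
$$G[-1]\oplus M^{\oplus(a+1)}\sim Q[-1]\oplus M\sim\mathcal O_D[-1]\oplus M\sim M(-D).$$

The classes for $M(-D)$ are universal by hypothesis. Those for $M^{\oplus(a+1)}$ are universal by (3). Now use (3) with $W'=G[-1]$ and $W''=M^{\oplus(a+1)}$. The term $[H_{W'}(r,\Lambda)]$ has coefficient one, so we can solve for it by induction on $r$. ∎

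### 2.3 Pairs

Consider pairs $(E,s)$, where $E$ is a bundle of rank $n$ and degree $d$ and $0\ne s\in H^0(E)$. Put $G=E/s\mathcal O$. Define three moduli spaces by the conditions
$$P^0_\nu:\ E<\nu,\ G>\nu;\qquad P^+_\nu:\ E\le\nu,\ G>\nu;\qquad P^-_\nu:\ E<\nu,\ G\ge\nu.$$
These conditions are open and bounded. Each implies $\operatorname{Hom}(G,E)=0$, so the pairs have trivial automorphism group schemes. We obtain algebraic spaces $P^\bullet_\nu(n,d)$, with fixed-determinant fibres $P_\nu^\bullet(n,\Lambda)$.

**Lemma 4.** Let $\nu>d/n$. Up to a morphism bijective on field-valued points, $P^\pm_\nu(n,\Lambda)$ is the disjoint union of $P_\nu^0(n,\Lambda)$ and of spaces mapping to $P^0_\nu(n-r,d-r\nu)$, for $0<r<n$ with $r\nu\in\mathbb Z$. The fibre over a pair $(E_0,s_0)$ with cokernel $G_0$ is

* $H_{G_0[-1]}(r,\Lambda\otimes\det E_0^{-1})$, at slope $\nu$, for $P^+_\nu$;
* $H_{E_0^\vee[-1]}(r,\Lambda^{-1}\otimes\det E_0)$, at slope $-\nu$, for $P^-_\nu$.

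*Proof.* For a pair in $P_\nu^+$, let $B\subset E$ be the maximal subbundle in $\mathcal S_\nu$. Then $E_0=E/B$ satisfies $E_0<\nu$, and it is nonzero because $d/n<\nu$. The cokernel $G_0$ of the induced section $s_0$ is a quotient of $G$, so $G_0>\nu$. In particular $s_0\ne0$.

We obtain an extension $0\to B\to G\to G_0\to0$, and $E=G\times_{G_0}E_0$. Conversely, any such extension defines a pair with $E\le\nu$. By (2), this pair lies in $P^+_\nu$ exactly when the extension class generates $B$.

For a pair in $P^-_\nu$, let $B$ be the maximal quotient of $G$ in $\mathcal S_\nu$, and put $E_0=\ker(E\to B)$. Then $(E_0,s)$ lies in $P^0_\nu$. Conversely, any extension $0\to E_0\to E\to B\to0$ gives a pair with $G\ge\nu$. The remaining condition is $E^\vee>-\nu$. By (2), it says that the class of the dual extension generates $B^\vee$. ∎

**Proposition 5.** For every $n\ge1$, the following classes are universal:

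(a) $[H_W(n,\Lambda)]$, where the frame $W$ is a line bundle or has the form $G[-1]$;

(b) $[P^0_\nu(n,d)]$.

*Proof.* For $n=1$, the space $P^0_\nu(1,d)$ is $C^{(d)}$ or empty. For a line bundle frame $M$, the space $H_M(1,\Lambda)$ is $\mathbb P^{\chi(M,\Lambda)-1}$. Lemma 3 completes this case.

Let $n\ge2$ and assume the proposition in smaller ranks. By Lemmas 1 and 4, the differences
$$[P^\pm_\nu(n,\Lambda)]-[P^0_\nu(n,\Lambda)]$$
are universal for $\nu>d/n$.

Given $\nu\ge d/n$, choose $\varepsilon>0$ such that $\varepsilon\mathbb Z$ contains $\nu$ and $1/n!$. All finite slopes of $E$ and $G$ lie in $\varepsilon\mathbb Z$. Hence $P^+_\mu=P^-_{\mu+\varepsilon}$ for $\mu\in\varepsilon\mathbb Z$. Moreover $P^+_\mu$ is empty for $\mu\ge d/(n-1)$, since $G$ has rank $n-1$ and degree $d$.

Descending induction on $\mu$ shows that $[P^+_\nu(n,\Lambda)]$ is universal for all $\nu\ge d/n$. It follows that $[P^0_\nu(n,\Lambda)]$ is universal; for $\nu\le d/n$ this space is empty. Multiplying by $[J]$ gives (b), by Lemma 1.

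If $\mathcal O$ is a frame at slope $d/n$, then $H_{\mathcal O}(n,\Lambda)=P^+_{d/n}(n,\Lambda)$ by (2). Tensoring with $M^{-1}$ gives (a) for every line bundle frame $M$. Lemma 3 gives the remaining case. ∎

### 2.4 End of the proof

Let $\gcd(n,d)=1$, and let $M$ be a sufficiently negative line bundle. Every semistable $B$ of rank $n$ and degree $d$ is stable, so every nonzero map $M\to B$ generates. Since $N=N(n,\Lambda)$ carries a universal bundle, $H_M(n,\Lambda)$ is a Zariski $\mathbb P^{a-1}$-bundle over $N$, where $a=\chi(M,B)\equiv d\pmod n$.

Applying Proposition 5 to $M$ and $M(-o)$, we find that both
$$(1+L+\dots+L^{a-1})[N]\quad\text{and}\quad(1+L+\dots+L^{a+n-1})[N]$$
are universal. As $\gcd(a,a+n)=1$, the Euclidean algorithm shows that these two factors generate the unit ideal of $\mathbb Z[L]$. Thus $[N]=\Phi(C)$ for some $\Phi\in\mathcal R$ depending only on $g,n,d$.

To identify $\Phi$, take a very general complex curve. The Mumford–Tate group of $H^1(C)$ is $\mathrm{GSp}_{2g}$. Hence $L$ and the classes $[\wedge^iH^1]$, $1\le i\le g$, are algebraically independent in the Grothendieck ring of Hodge structures. The classes of $C^{(1)},\dots,C^{(g-1)},J$ are related to the $[\wedge^iH^1]$ by a triangular substitution over $\mathbb Z[L]$ with diagonal entries $\pm1$. So $\mathcal R$ embeds in this Grothendieck ring, and in its completion by weight.

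By Lemma 1, the moduli space with varying determinant has class $[J]\Phi(C)$. Compare this with the Hodge realisation of del Baño's formula [2] and clear denominators. We get $\mathsf J\Phi=\mathsf J\Phi_{n,d}$, so $\Phi=\Phi_{n,d}$. This proves Theorem A. ∎

## 3. A subtraction-free recursion

### 3.1 Statement

Let $v,j,c_0,\dots,c_{g-1}$ be indeterminates. Put
$$q=v^2,\qquad\{m\}=v^m-v^{-m},\qquad[m]=\frac{\{m\}}{\{1\}},\qquad\langle m\rangle=v^m+v^{-m},\qquad X_i=\langle2i+1\rangle.$$
Then $X_a-X_b=\{a-b\}\{a+b+1\}$. Define polynomials $\tau_a$ by $\tau_0=1$ and $\tau_a(t+t^{-1})=t^a+t^{-a}$ for $a>0$. Set
$$p(X)=\sum_{a=0}^{g-1}c_a\tau_a(X),\qquad\zeta(X)=p(X)+\frac j{X-X_0},\qquad b_m=\frac j{\{1\}}\prod_{i=1}^{m-1}\zeta(X_i).$$
Define $A_{n,d}$ and $F_{n,d}$ by
$$A_{n,d}=\frac j{\{1\}}F_{n,d}=\sum_{n_1+\dots+n_\ell=n}(-1)^{\ell-1}b_{n_1}\cdots b_{n_\ell}\prod_{i=1}^{\ell-1}\frac{v^{(n_i+n_{i+1})(2\theta_i-1)}}{\{n_i+n_{i+1}\}}.\tag{4}$$

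Make the substitution
$$L=v^2,\qquad c_a=v^{-(g-1-a)}S_{g-1-a},\qquad j=v^{-g}\mathsf J.$$
Then $Z(L^i)=v^{(2i+1)(g-1)}\zeta(X_i)$ and $1-L^m=-v^m\{m\}$. Comparing (1) and (4) term by term gives
$$\Phi_{n,d}=v^{(n^2-1)(g-1)}F_{n,d}.\tag{5}$$
Write $A_n=A_{n,1}$ and $F_n=F_{n,1}$. For $d=1$, the total exponent of $v$ in the last product of (4) is $n_1-n_\ell$.

Let $\operatorname{res}$ denote the coefficient of $X^{-1}$ in the expansion at $X=\infty$. The divided differences of $p$ are
$$p_{s_1\dots s_r}=\operatorname{res}\frac{p(X)}{(X-X_{s_1})\cdots(X-X_{s_r})}.$$
In particular $p_s=p(X_s)$. For $s>s'\ge0$, put
$$\kappa_{s,s'}=\frac{[2s'+1]\,[s-s']\,[s+s'+1]}{[s]\,[s+1]}.$$
Note that $\kappa_{s,0}=1$.

**Theorem D.** We have $F_1=1$, and for $n\ge1$,
$$F_{n+1}=\sum_{0=s_0<s_1<\dots<s_r=n}j^{\,r-1}\,p_{s_1\dots s_r}\prod_{i=1}^r\kappa_{s_i,s_{i-1}}F_{s_i-s_{i-1}}.\tag{6}$$

### 3.2 Proof

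We use two standard devices from inverse scattering theory: a wave function specified by its residues, and the linear equation satisfied by a product of two wave functions. All series below are formal in $x$, and statements about poles are meant coefficientwise.

**Step 1: the wave function.** Define $\Psi$ by $x$-adic iteration of
$$\Psi(x,w)=1+\sum_{m\ge1}\frac{w\,U_m(x)}{1-q^mw},\qquad U_m(x)=b_mx^m\,\Psi(x,q^m).$$
Since $q^m/(1-q^{m+m'})=-v^{m-m'}/\{m+m'\}$, the iteration and (4) give
$$\sum_mU_m(x)=\sum_nA_nx^n.$$

Put $f(x)=\Psi(x,\infty)/\Psi(qx,\infty)$. We claim that
$$\Psi(x/q,w)+f(x)\,w\,\Psi(qx,w)=(1+w)\Psi(x,w).\tag{7}$$
The difference $R(w)$ of the two sides vanishes at $0$, is finite at $\infty$, and has at most simple poles at the points $q^{-m}$. So $R=\sum_m wR_m/(1-q^mw)$, where
$$R_m=U_m(x/q)+f(x)q^{-m}U_m(qx)-(1+q^{-m})U_m(x)=b_m(x/q)^mR(q^m).$$
Induction on the order in $x$ gives $R=0$. Comparing coefficients of $w$ in (7) yields
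$$f(x)=1+j\sum_{k\ge1}v^{-k}[k]F_kx^k.\tag{8}$$

**Step 2: cancellation of poles.** Put $X=t+t^{-1}$. For $\epsilon=\pm1$, define
$$\rho^\epsilon=\frac{t\,\Psi(qx,v^\epsilon t)\,\Psi(x,v^\epsilon/t)-\Psi(x,v^\epsilon t)\,\Psi(qx,v^\epsilon/t)}{(t-1)\,\Psi(qx,\infty)}.$$
This is invariant under $t\mapsto1/t$, is regular at $t=1$, and equals $1$ at $t=0$. Hence its coefficient $\rho^\epsilon(n)$ of $x^n$ is a rational function of $X$, and is $O(X^{-1})$ for $n\ge1$.

We claim that
$$\rho^-+v^{-1}x\,\zeta(X)\,\rho^+\quad\text{has coefficients polynomial in }X.\tag{9}$$
The only possible poles with $t\ne0,\infty$ are simple poles at $t=v^{\pm(2m+1)}$, $m\ge0$. By symmetry it suffices to consider $t=v^{-2m-1}$. Put
$$E_m=v\,\Psi(qx,q^{m+1})\Psi(x,q^m)-\Psi(x,q^{m+1})\Psi(qx,q^m).$$
Omit the common denominator $(t-1)\Psi(qx,\infty)$. The coefficient of $(1-v^{2m+1}t)^{-1}$ is then
$$q^{-m-1}b_{m+1}x^{m+1}E_m\ \text{ in }\rho^-,\qquad -v^{-1}q^{-m}b_{m+1}x^mE_m\ \text{ in }\zeta\rho^+.$$
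For $m\ge1$, the second formula uses $\zeta(X_m)b_m=b_{m+1}$. For $m=0$, it uses that $\zeta$ has polar part $b_1/(1-vt)$ at $t=v^{-1}$. The two contributions to (9) cancel, which proves the claim.

**Step 3: a linear equation.** Fix $\epsilon$. Let $y^2=v^\epsilon t$, $y'=v^\epsilon/y$, $\lambda=y+y^{-1}$ and $\lambda'=y'+y'^{-1}$. Put
$$\psi_i=y^i\Psi(q^ix,y^2),\quad\psi'_i=y'^i\Psi(q^ix,y'^2),\quad h_i=\Psi(q^{i+1}x,\infty)^{-1},\quad f_i=f(q^ix)=\frac{h_i}{h_{i-1}}.$$
By (7), $\psi_{i-1}+f_i\psi_{i+1}=\lambda\psi_i$, and likewise for $\psi'$ and $\lambda'$. The products
$$\phi_i=h_{i-1}\psi_i\psi_i',\qquad\alpha_i=h_i\psi_i\psi'_{i+1},\qquad\beta_i=h_i\psi_{i+1}\psi'_i$$
therefore satisfy
$$\lambda\phi_i=\alpha_{i-1}+\beta_i,\qquad\lambda'\phi_i=\beta_{i-1}+\alpha_i,\qquad\lambda\alpha_i-\lambda'\alpha_{i-1}=f_i\phi_{i+1}-f_{i-1}\phi_{i-1}.\tag{10}$$
Also $\beta_0-\alpha_0=(y-y')\rho^\epsilon$.

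Write $\phi(n)$ and $\alpha(n)$ for the coefficients of $x^n$ in $\phi_0$ and $\alpha_0$, and put $m=2n+\epsilon$. Increasing $i$ by one multiplies the coefficients of $x^n$ in $\phi_i,\alpha_i,\beta_i$ by $v^m$. Since $\lambda-\lambda'=(y-y')(1-v^{-\epsilon})$, the first two equations of (10) give
$$\rho^\epsilon(n)=\frac{1-v^{-\epsilon}}{1-v^{-m}}\,\phi(n),\qquad\alpha(n)=\frac{\lambda'-\lambda v^{-m}}{1-v^{-2m}}\,\phi(n).$$
Substituting into the third equation and using (8), we obtain
$$\frac{\lambda\lambda'\langle m\rangle-\lambda^2-\lambda'^2-\{m\}^2}{\{m\}}\,\phi(n)=j\sum_{k=1}^nq^{-k}[k]\{m-k\}F_k\,\phi(n-k).$$
Now $\lambda\lambda'=X+X_0$ and $\lambda^2+\lambda'^2=X_0X+4$. So the numerator on the left equals $(X-\langle m\rangle)(\langle m\rangle-X_0)$.

Set $\sigma^\epsilon(n)=q^n\{\epsilon\}\phi(n)/\{m\}$. Then $\sigma^\epsilon(0)=1$, and
$$\rho^\epsilon(n)=\frac{1+v^m}{1+v^\epsilon}\,q^{-n}\sigma^\epsilon(n),\tag{11}$$
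$$(X-\langle m\rangle)(\langle m\rangle-X_0)\,\sigma^\epsilon(n)=j\sum_{k=1}^n[k]\{m-k\}\{m-2k\}F_k\,\sigma^\epsilon(n-k).\tag{12}$$

**Step 4: conclusion.** Let $n\ge1$. For $\epsilon=+1$, equation (12) reads
$$\sigma^+(n)=\frac j{X-X_n}\sum_{0\le s<n}\kappa_{n,s}F_{n-s}\,\sigma^+(s).\tag{13}$$
Next apply (12) with $\epsilon=-1$ and index $n+1$, and let $X\to\infty$. Only the term $k=n+1$ survives, because $\sigma^-(i)=O(X^{-1})$ for $i\ge1$. This gives
$$\operatorname{res}\sigma^-(n+1)=-jF_{n+1}.$$
By (9) and (11), $\sigma^-(n+1)+\zeta\sigma^+(n)$ is a polynomial in $X$. Hence
$$jF_{n+1}=\operatorname{res}\big(\zeta\,\sigma^+(n)\big)=\operatorname{res}\big(p\,\sigma^+(n)\big),$$
where the second equality holds because $(\zeta-p)\sigma^+(n)=O(X^{-2})$. Iterating (13) gives (6). ∎

## 4. Proof of Theorem B

Let $\mathcal P=\mathbb N[v^{\pm1},c_0,\dots,c_{g-1},j]$. By (5) and Theorem A, it suffices to prove the corresponding assertions of membership in $\mathcal P$.

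**Lemma 6.** Every divided difference $p_{s_1\dots s_r}$ lies in $\mathcal P$.

*Proof.* We have $\sum_a\tau_a(X)u^a=(1-u^2)/(1-Xu+u^2)$. Its divided difference at $X_{s_1},\dots,X_{s_r}$ is
$$\frac{(1-u^2)u^{r-1}}{\prod_i(1-X_{s_i}u+u^2)}=u^{r-1}\Big(\sum_a\tau_a(X_{s_1})u^a\Big)\prod_{i=2}^r\frac1{(1-v^{2s_i+1}u)(1-v^{-2s_i-1}u)}.$$
All coefficients of this series lie in $\mathbb N[v^{\pm1}]$. ∎

For a list of indices $I$, we will use the standard identity
$$p_{aI}-p_{bI}=\{a-b\}\{a+b+1\}\,p_{abI}.\tag{14}$$

### Part 2

Up to a power of $v$, the class of $\mathrm{Fl}_n$ is $[n]!=[1][2]\cdots[n]$. We show by induction that $([n]!)^{2n-2}F_n\in\mathcal P$.

Consider a term of (6). Multiplication by $([n+1]!)^2$ takes $\prod_i\kappa_{s_i,s_{i-1}}$ into $\mathcal P$, because the $s_i$ are distinct. Multiplication by $([n+1]!)^{2n-2}$ takes $\prod_iF_{s_i-s_{i-1}}$ into $\mathcal P$, by induction and the inequality $\sum_i2(s_i-s_{i-1}-1)\le2n-2$. With Lemma 6, this completes the induction.

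### Part 3

Put $\pi_m=p_1\cdots p_{m-1}$. Let $r_k\in\{1,\dots,n-1\}$ be the residue of $kd$ modulo $n$. By (4), the coefficient of $j^0$ in $F_{n,d}$ is $\pi_n$. The coefficient of $j$ is
$$\sum_{i=1}^{n-1}\frac{\pi_n/p_i}{\{i\}\{i+1\}}-\sum_{k=1}^{n-1}\frac{v^{2r_k-n}\,\pi_k\pi_{n-k}}{\{1\}\{n\}}.$$
Apply summation by parts to the first sum, using
$$\sum_{i=1}^m\frac1{\{i\}\{i+1\}}=\frac{[m]}{\{1\}\{m+1\}}.$$
The boundary term is $[n-1]\pi_{n-1}/(\{1\}\{n\})$. Combine it with the second sum using $\sum_kv^{2r_k-n}=[n-1]$ and the telescoping identity
$$\pi_{n-1}-\pi_k\pi_{n-k}=\sum_{1\le l<\min(k,n-k)}\pi_l\pi_{n-l-1}(p_{n-l-1}-p_l).$$
By (14), the coefficient of $j$ becomes
$$\sum_{i=1}^{n-2}[i]\langle i+1\rangle\,p_{i,i+1}\frac{\pi_n}{p_ip_{i+1}}+\sum_{k=1}^{n-1}v^{2r_k-n}\sum_{1\le l<\min(k,n-k)}[n-2l-1]\,\pi_l\pi_{n-l-1}\,p_{l,n-l-1}.\tag{15}$$
This lies in $\mathcal P$.

### Part 1

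It suffices to treat $F_2,F_3,F_4,F_5$ and $F_{5,2}$. From (14) we get
$$[2][5]\,p_{13I}=[4]\,p_{12I}+[6]\,p_{23I},\qquad[3][6]\,p_{14}=[2][5]\,p_{13}+[8]\,p_{34}.$$
Together with $[3]+[5]=[2][4]$ and $[3]+[7]=\langle2\rangle[5]$, these give
$$\kappa_{3,1}\,p_{13I}+\kappa_{3,2}\,p_{23I}=p_{12I}+([5]-1)\,p_{23I},\tag{16}$$
$$\langle2\rangle(\kappa_{4,1}\,p_{14}+\kappa_{4,3}\,p_{34})=[3]\,p_{13}+\langle2\rangle^2\langle4\rangle\,p_{34}.\tag{17}$$
We also have $\kappa_{2,1}=\langle2\rangle$, $\kappa_{2,1}\kappa_{4,2}=[7]$ and $\kappa_{4,3}=[7]\langle4\rangle/[5]$. Put
$$K_3=\kappa_{2,1}\kappa_{3,2}=\langle6\rangle+\langle2\rangle+1,\qquad K_4=K_3\kappa_{4,3}=\langle12\rangle+\langle8\rangle+\langle6\rangle+2\langle4\rangle+\langle2\rangle+2.$$

**Ranks at most four.** Formulas (6) and (16) give
$$F_2=p_1,\qquad F_3=p_1p_2+j\langle2\rangle p_{12},$$
$$F_4=p_1p_2p_3+j\Big(\langle2\rangle p_3p_{12}+p_1p_{12}+(\langle4\rangle+\langle2\rangle)p_1p_{23}\Big)+j^2K_3\,p_{123}.$$
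All three lie in $\mathcal P$.

**Rank five, $d\equiv\pm1$.** By (6), $F_5$ has degree at most three in $j$. The coefficients of $j^0$ and $j^1$ were treated in Part 3. The coefficient of $j^3$ is $K_4p_{1234}$. By (6), (16) and (17), the coefficient of $j^2$ is
$$K_3\,p_4p_{123}+[3]\,p_{12}p_{13}+\langle2\rangle^2\langle4\rangle\,p_{12}p_{34}+p_1Q,\tag{18}$$
where
$$Q=[7]p_{124}+\kappa_{4,3}\big(p_{124}+([5]-1)p_{234}\big)=[7]\Big(p_{124}+\langle4\rangle p_{234}-\langle4\rangle(X_1-X_0)p_{1234}\Big).$$
We claim that
$$Q=a_1p_{234}+a_2p_{134}+a_3p_{124}+a_4p_{123},$$
with
$$a_1=\langle10\rangle+\langle6\rangle+2\langle2\rangle,\quad a_2=\langle8\rangle+\langle6\rangle+\langle2\rangle+2,\quad a_3=\langle4\rangle+1,\quad a_4=\langle4\rangle.$$
The divided difference omitting the index $i$ from $1234$ equals $(Xp)_{1234}-X_i\,p_{1234}$. So the claim reduces to two identities of Laurent polynomials:
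$$\sum_i a_i=[7](1+\langle4\rangle),\qquad\sum_i a_iX_i=[7]\big(X_3+\langle4\rangle(2X_1-X_0)\big).$$
Both sides of the first equal
$$\langle10\rangle+\langle8\rangle+2\langle6\rangle+2\langle4\rangle+3\langle2\rangle+3.$$
Both sides of the second equal
$$3\langle13\rangle+2\langle11\rangle+\langle9\rangle+3\langle7\rangle+5\langle5\rangle+4\langle3\rangle+3\langle1\rangle.$$
Thus $F_5\in\mathcal P$.

**Rank five, $d\equiv\pm2$.** Expanding (4) shows that $A_{5,2}-A_5$ and $\frac{\{1\}\{2\}}{\{5\}}(A_1A_4-A_2A_3)$ both equal
$$\frac{\{1\}\{2\}}{\{5\}}(b_1b_4-b_2b_3)+\frac{\{1\}\{2\}}{\{3\}\{4\}}\,b_1b_2^2-\frac{\{1\}^2}{\{2\}\{3\}^2}\,b_1^3b_2.$$
Therefore
$$F_{5,2}=F_5+\frac{[2]}{[5]}\,j\,(F_4-F_2F_3).$$
The coefficients of $j^0$ and $j^1$ are again covered by Part 3. The coefficient of $j^3$ is $K_4p_{1234}+\langle3\rangle p_{123}$. By (14), the coefficient of $j^2$ is (18) plus
$$(\langle6\rangle-\langle2\rangle)\,p_{12}p_{13}+[2]\,p_1p_{23}-(\langle4\rangle-2)\,p_1p_{123}.$$
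In the sum, $p_{12}p_{13}$ has coefficient $[3]+\langle6\rangle-\langle2\rangle=\langle6\rangle+1$. The product $p_1p_{123}$ has coefficient $a_4-\langle4\rangle+2=2$. Hence $F_{5,2}\in\mathcal P$, and Theorem B is proved. ∎

**Example.** For $g=2$, put $\Gamma_i=1+L^i[C]+L^{2i+1}$. The formula for $F_4$ gives, in $K_0(\mathrm{Var}_k)$,
$$[N(4,\Lambda)]=\Gamma_1\Gamma_2\Gamma_3+[J]\Big((L^2+L^4)\,\Gamma_3+(L^3+L^4+L^5+L^6+L^7)\,\Gamma_1\Big).$$

## 5. Proof of Corollary C

Let $Y$ be $N(n,\Lambda)$ with $n\le5$, or $N(n,\Lambda)\times\mathrm{Fl}_n^{2n-2}$ with $d\equiv\pm1\pmod n$. Theorems A and B give
$$[Y]=\sum_\alpha L^{e_\alpha}[Y_\alpha]\qquad\text{in }K_0(\mathrm{Var}_k),$$
where each $Y_\alpha$ is a product of at most $n-1$ factors among $C^{(1)},\dots,C^{(g-1)},J$.

In characteristic zero, Gillet–Soulé [14] construct a homomorphism from $K_0(\mathrm{Var}_k)$ to the Grothendieck ring of effective integral Chow motives. It sends a smooth projective variety to its motive. Thus $h(Y)$ and $\bigoplus_\alpha h(Y_\alpha)\otimes\mathbb L^{e_\alpha}$ have the same class, where $\mathbb L$ is the Lefschetz motive. This means that they become isomorphic after adding a common summand.

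With rational coefficients, both motives are Kimura finite-dimensional, since $h(N(n,\Lambda))$ is of abelian type [9, Prop. 4.1]. Two effective Kimura finite-dimensional motives with the same class are isomorphic [10, Prop. 2.2]. Hence
$$h(Y)_{\mathbb Q}\cong\bigoplus_\alpha h(Y_\alpha)_{\mathbb Q}\otimes\mathbb L^{e_\alpha}.\qquad∎$$
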